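\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,times,fullpage}
\usepackage{algorithm,algorithmic,xspace}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\def\eps{\varepsilon}
\def\DirMC{\textsc{Dir-MC}\xspace}
\def\NodeMC{\textsc{Node-wt-MC}\xspace}
\def\DirMulticut{\textsc{Dir-Multicut}\xspace}
\def\Solve{\textsc{Solve}}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hits}{hits}

\begin{document}
\title{Approximation Schemes for Directed and Node-weighted\\ Multiway Cut in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider multiway cut in \emph{directed} graphs that exclude a fixed minor.
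An instance of \textsc{Directed Multiway Cut} (\DirMC) is a weighted digraph
with $k$ terminals, and one must delete nodes or edges of least total weight so
that no terminal can reach another. A $2$-approximation is known, and in general
digraphs this factor is best possible. Chekuri and Madan \cite{CM16} showed that
the distance based LP relaxation has integrality gap $2$ already in planar
digraphs. To our knowledge no ratio below $2$ was known even there.

We give a deterministic $(1+\eps)$-approximation for \DirMC in $K_h$-minor-free
digraphs that runs in time $n^{O(h^2\log^3 n/\eps)}$, for arbitrary weights and
any number of terminals. So the problem is not APX-hard on any proper
minor-closed class, unless NP has quasi-polynomial time algorithms. The scheme
also applies to node-weighted multiway cut, to directed multicut with
polylogarithmically many pairs, and to directed multicut with any demand set
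that has no long triangular pattern. The main tool is a separator theorem for
minor-free digraphs. In polynomial time we list separators made of a few
directed paths, a set of deleted nodes, and a set of nodes shared by the two
sides. For every node set $X$, one of them meets $X$ only a few times on its
paths, and its deleted and shared nodes add only a small fraction to the weight
of $X$.
\end{abstract}

\section{Introduction}
Multiway cut asks for the cheapest way to disconnect a set of terminals from one
another. This paper is about the directed and node-weighted forms of the problem
in planar graphs and, more generally, in graphs that exclude a minor. We call a
digraph planar or $K_h$-minor-free if its underlying undirected graph is, and we
assume $h\ge4$. Three problems appear. In each of them the nodes have
non-negative weights $w(v)$. A node that may not be deleted, such as a terminal,
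is given weight $\infty$.

\medskip\noindent
\textsc{Directed Multiway Cut} (\DirMC): Given a digraph $G=(V,E)$ and terminals
$s_1,\dots,s_k$, delete a set $X\subseteq V$ of minimum weight so that no
terminal can reach a different terminal in $G-X$.

\medskip\noindent
\textsc{Node-Weighted Multiway Cut} (\NodeMC): The same problem in an undirected
graph. It is the case of \DirMC in which every edge is present in both
directions.

\medskip\noindent
\textsc{Directed Multicut} (\DirMulticut): Given a digraph $G=(V,E)$ and a
\emph{demand set} $D\subseteq V\times V$, delete a set $X\subseteq V$ of minimum
weight so that $G-X$ has no path from $s$ to $t$ for any $(s,t)\in D$.

\begin{remark}
Edge weights reduce to node weights: subdivide each edge and give the original
nodes weight $\infty$. This preserves planarity and $K_h$-minor-freeness, so all
our algorithms also handle edge deletion. The usual reduction in the other
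direction, which splits each node in two, preserves neither.
\end{remark}

In general graphs the approximability of \DirMC and \NodeMC is understood. Garg,
Vazirani and Yannakakis \cite{GVY04} gave a $2(1-1/k)$-approximation for \NodeMC,
and Naor and Zosin \cite{NZ01} gave a $2$-approximation for \DirMC. Chekuri and
Madan \cite{CM16} obtained both bounds by cutting balls of random radius in the
metric of the distance based LP. Both problems contain \textsc{Vertex Cover}
\cite{GVY04}, so every factor below $2$ is ruled out under the Unique Games
Conjecture \cite{KR08}. A recent preprint \cite{OAI26} proves this hardness of
\textsc{Vertex Cover} assuming only $\mathrm{P}\ne\mathrm{NP}$.

Planar graphs are a different matter. Multiway cut remains NP-hard in them
\cite{DJPSY94}, but Bateni, Hajiaghayi, Klein and Mathieu \cite{BHKM12} gave a
polynomial-time approximation scheme for the \emph{undirected, edge-weighted}
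problem. Their algorithm builds a light spanner in the planar dual, and it uses
all three of planarity, symmetry and edge weights. For digraphs the evidence
pointed the other way: Chekuri and Madan \cite{CM16} proved that the LP has
integrality gap $2$ in planar digraphs, even with two terminals. It has remained
open whether $2$ is the true threshold for planar digraphs.

We show that the threshold is $1$ on every proper minor-closed class, if
quasi-polynomial time is allowed.
\begin{itemize}
\item \DirMC in $K_h$-minor-free digraphs has a deterministic
  $(1+\eps)$-approximation running in time $n^{O(h^2\log^3n/\eps)}$
  (Theorem~\ref{thm:dirmc}). The exponent does not depend on $k$, and the time is
  quasi-polynomial even if $h$ and $1/\eps$ are polylogarithmic in $n$.
\item The same holds for \DirMulticut, with the exponent multiplied by a
  parameter of the demand set that we call its depth
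  (Theorem~\ref{thm:multicut}). The depth is at most $2$ for \DirMC and at most
  $k$ for $k$ arbitrary pairs.
\item For undirected node-weighted multicut in minor-free graphs we obtain a
  dichotomy. A hereditary class of demand graphs admits such a scheme if it
  excludes some matching, and is APX-hard on trees otherwise
  (Section~\ref{sec:node}).
\end{itemize}
The running times are not polynomial, and we leave open whether they can be made
so.

The algorithm is a recursion on separators. In a solution to \DirMC, a surviving
node is reached by no terminal, by exactly one, or by several. Along a surviving
directed path this status changes at most twice. So if a separator consists of a
few directed paths that contain few nodes of the optimum, we can guess how the
optimum behaves on it and solve the two sides independently.

There are two difficulties. First, such separators need not exist. A grid with
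every edge directed from a black node to a white node has no directed path with
two edges. We therefore let the separator delete some nodes outright, and we let
its two sides overlap. Nodes of the optimum in the overlap are paid for twice.
Second, the separator must be found without knowing the optimum. We first show
how to handle a known \emph{fractional} solution. We then run a perceptron-style
update on the fractional solution. The separators produced along the way form a
short list that contains a good separator for every integral solution.
Section~\ref{sec:dir} has the complete argument. It uses no embedding and no
structure theorem.

\subsection{Other related work}
\label{sec:related}
In general digraphs \DirMulticut is much harder than \DirMC. Its flow-cut gap is
polynomial \cite{CK09}, and the best upper bound we know of is $n^{1/3+o(1)}$
\cite{BS26}. With $k$ pairs the trivial factor $k$ is optimal under the Unique
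Games Conjecture \cite{CM17,Lee17}. The role of the demand graph was studied in
\cite{CM17}. In planar digraphs, Kawarabayashi and Sidiropoulos \cite{KS21} gave a
polylogarithmic approximation for arbitrary demands, which Chekuri and Jain
\cite{CJ26} extended to node weights. For undirected edge-weighted graphs,
approximation schemes are known for multicut with a fixed number of terminals on
a fixed surface \cite{CCM18} and for $k$-cut in minor-free graphs \cite{BFH19}.

Our proof draws on several known ideas. The procedure that either extends a
clique minor or peels off a sparse cut is that of Plotkin, Rao and Smith
\cite{PRS94}, which builds on Alon, Seymour and Thomas \cite{AST90}. Separators
made of directed paths, and layerings in which each directed path stays in a few
consecutive layers, were introduced for planar digraphs by Thorup \cite{Thorup04}
and used for cuts in \cite{KS21}. Paying twice for overlapping layers goes back
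to Baker \cite{Baker94}. Guessing the few places where a solution crosses a
separator is the basis of Arora's scheme \cite{Arora98}, and was used for planar
sparsest cut by Cohen-Addad, Gupta, Klein and Li \cite{CGKL21}. A related
alternative between cheap separators and paths that nearly avoid an unknown set
appears in the pattern covering of Fomin et al.\ \cite{FLMPPS16}. Reweighting to
obtain structures that cross every set rarely, or that preserve every cut, was
used by Chazelle and Welzl \cite{CW89} and by R\"acke \cite{Racke08}. Our update
rule is analyzed in the same way as the perceptron \cite{Novikoff62}.

\section{Approximation scheme for \DirMC}
\label{sec:dir}
Throughout, $n=|V|$, $0<\eps\le1$, and paths are directed. A single node counts
as a path. Running times omit a factor polynomial in the encoding length of the
weights. Our main result is the following.

\begin{theorem}\label{thm:dirmc}
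\DirMC in $K_h$-minor-free digraphs has a deterministic $(1+\eps)$-approximation
algorithm with running time $n^{O(h^2\log^3n/\eps)}$.
\end{theorem}

We prove a more general statement. The \emph{depth} of a demand set $D$ is the
largest $q$ for which there are pairs $(u_1,t_1),\dots,(u_q,t_q)\in D$ with
$(u_i,t_j)\notin D$ whenever $i<j$.

\begin{theorem}\label{thm:multicut}
\DirMulticut in $K_h$-minor-free digraphs with a demand set of depth at most $q$
has a deterministic $(1+\eps)$-approximation algorithm with running time
$n^{O(qh^2\log^3n/\eps)}$.
\end{theorem}

In \DirMC, two terminals fail to form a demand only if they are equal. Three
pairs as in the definition would give $t_2=u_1=t_3=u_2$, which contradicts
$(u_2,t_2)\in D$. So the depth is at most $2$, and Theorem~\ref{thm:multicut}
implies Theorem~\ref{thm:dirmc}.

We may assume that all weights are positive and finite. Nodes of weight $0$ can
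be deleted at the start. The weight $\infty$ can be replaced by a number larger
than twice the total finite weight; a $2$-approximation then avoids these nodes
whenever that is possible.

\paragraph{Instances and labels:}
The recursion works with \emph{instances} $(U,a,b)$, where $U\subseteq V$ and each
$v\in U$ has two sets $a(v),b(v)\subseteq V$. A path from $u$ to $v$ in $G[U]$ is
\emph{bad} if $a(u)\not\subseteq b(v)$. A set $X\subseteq U$ is \emph{feasible} if
$G[U]-X$ has no bad path. Write $N(u)=\{t:(u,t)\in D\}$ and
$N(S)=\bigcup_{u\in S}N(u)$. The input corresponds to the \emph{root instance}
\[
U=V,\qquad a(v)=N(v),\qquad b(v)=V\setminus\{v\},
\]
in which a path from $u$ to $v$ is bad exactly when $(u,v)\in D$.

A \emph{valid labeling} of a set $T\subseteq U$ assigns a set
$\lambda(v)\subseteq V$ to each $v\in T$ so that
\[
a(v)\subseteq\lambda(v)\subseteq b(v)\ \text{ for all } v\in T,\qquad
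\lambda(u)\subseteq\lambda(v)\ \text{ for every edge $(u,v)$ of } G[T].
\]
If $U\setminus X$ has a valid labeling then $X$ is feasible.

Fix an optimum solution $X^*$ of the root instance. For $v\notin X^*$, let
$\lambda^*(v)$ be the union of $N(u)$ over all $u$ that reach $v$ in $G-X^*$,
including $u=v$. This is a valid labeling of $V\setminus X^*$. On any one path it
has a short description.

\begin{lemma}\label{lem:patterns}
For every path $P$ we can list, in time $n^{O(q)}$, a family $\Lambda(P)$ of at
most $(n^2+1)^q$ labelings of $P$. If $P$ avoids $X^*$, the restriction of
$\lambda^*$ to $P$ belongs to $\Lambda(P)$.
\end{lemma}
\begin{proof}
Let $P=v_1,\dots,v_\ell$. For each sequence $(u_1,i_1),\dots,(u_p,i_p)$ of $p\le q$
pairs from $V\times\{1,\dots,\ell\}$, include in $\Lambda(P)$ the labeling
$v_i\mapsto N(\{u_j:i_j\le i\})$.

Suppose $P$ avoids $X^*$. Scan $P$ in order, maintaining a set $S$ that is
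initially empty. On arriving at $v_i$ we have $N(S)\subseteq\lambda^*(v_i)$,
because $\lambda^*$ grows along $P$. While this inclusion is strict, add to $S$ a
node $u$ that reaches $v_i$ in $G-X^*$ and has $N(u)\not\subseteq N(S)$, and record
$(u,i)$. The recorded sequence $(u_1,i_1),\dots,(u_p,i_p)$ defines the restriction
of $\lambda^*$ to $P$. Choose $t_j\in N(u_j)\setminus N(\{u_1,\dots,u_{j-1}\})$.
Then $(u_j,t_j)\in D$, and $(u_i,t_j)\notin D$ for $i<j$. Hence $p\le q$.
\end{proof}

\paragraph{Splits:}
Let $d(U)=\lfloor\log_{4/3}|U|\rfloor+1$ for $U\neq\emptyset$, and
$d(\emptyset)=0$. We use the parameters
\[
\eta=\frac1{\lceil 64\,d(V)/\eps\rceil},\qquad
\rho=\Big\lceil\frac{4\ln(2n)}{\eta}\Big\rceil+1,\qquad
R=h^2\rho=O\Big(\frac{h^2\log^2n}{\eps}\Big).
\]
A \emph{split} of $U$ is a tuple $\sigma=(\cP,Z,V_1,V_2)$. Here $\cP$ is a list of
at most $R$ paths in $G[U]$, not necessarily disjoint, and $M$ denotes the set of
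nodes on these paths. We require $Z\subseteq U\setminus M$,
$V_1,V_2\subseteq U\setminus(M\cup Z)$, and the following.
\begin{enumerate}
\item[(S1)] Every path in $G[U]-(M\cup Z)$ is contained in $V_1$ or in $V_2$.
\item[(S2)] $|V_1|\le\frac34|U|$ and $|V_2|\le\frac34|U|$.
\end{enumerate}
The sets $V_1$ and $V_2$ may intersect. For $X\subseteq U$ let
$\hits_\sigma(X)=\sum_{P\in\cP}|P\cap X|$. The next theorem is the only place
where the excluded minor is used. We prove it in Section~\ref{sec:splits}.

\begin{theorem}\label{thm:splits}
Given a non-empty $U\subseteq V$, we can compute in time polynomial in $n$ and
$1/\eta$ a list $\cS(U)$ of splits of $U$ with the following property. For every
non-empty $X\subseteq U$, some $\sigma=(\cP,Z,V_1,V_2)$ in $\cS(U)$ satisfies
\[
\hits_\sigma(X)\le8R\qquad\text{and}\qquad
w(Z)+w(X\cap V_1\cap V_2)\le32\eta\,w(X).
\]
\end{theorem}

The algorithm tries every split in the list. It guesses the set $Y$ of deleted
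nodes on the paths, and the labels of the other nodes on the paths. Removing $Y$
breaks the paths of $\cP$ into maximal subpaths, which we call \emph{segments}. A
\emph{guess} for $(\sigma,Y)$ is a valid labeling $\lambda$ of $M\setminus Y$ whose
restriction to each segment $P$ lies in $\Lambda(P)$. A guess is passed on to the
nodes $v\in U\setminus M$ by setting
\begin{equation}\label{eq:update}
a'(v)=a(v)\cup\!\!\bigcup_{\substack{z\in M\setminus Y\\(z,v)\in E}}\!\!\lambda(z),
\qquad
b'(v)=b(v)\cap\!\!\bigcap_{\substack{z\in M\setminus Y\\(v,z)\in E}}\!\!\lambda(z).
\end{equation}

\begin{algorithm}[htb]
\caption{$\Solve(U,a,b)$}
\label{alg:solve}
\begin{algorithmic}[1]
\STATE If $G[U]$ has no bad path, return $\emptyset$
\STATE $C\gets U$
\FORALL{$\sigma=(\cP,Z,V_1,V_2)\in\cS(U)$, sets $Y\subseteq M$ with
$\hits_\sigma(Y)\le8R$, and guesses $\lambda$ for $(\sigma,Y)$}
\STATE Define $a',b'$ by (\ref{eq:update})
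\STATE $X_1\gets\Solve(V_1,a',b')$ and $X_2\gets\Solve(V_2,a',b')$
\STATE If $Y\cup Z\cup X_1\cup X_2$ is lighter than $C$, store it in $C$
\ENDFOR
\STATE Return $C$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
$\Solve(U,a,b)$ returns a feasible set for $(U,a,b)$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. The set $U$ is feasible, so it suffices to consider a
candidate $X=Y\cup Z\cup X_1\cup X_2$. Let $Q$ be a path from $u$ to $v$ in
$G[U]-X$. By (S1), each maximal subpath of $Q$ that avoids $M$ lies in $V_1$ or in
$V_2$. It avoids both $X_1$ and $X_2$, so by induction it is not bad for $a',b'$.

If $Q$ avoids $M$, this gives $a(u)\subseteq a'(u)\subseteq b'(v)\subseteq b(v)$.
Otherwise let $z_1,\dots,z_p$ be the nodes of $Q$ in $M$, in order. They all lie
in $M\setminus Y$. We claim that
\[
a(u)\subseteq\lambda(z_1)\subseteq\dots\subseteq\lambda(z_p)\subseteq b(v).
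\]
If $z_{i+1}$ follows $z_i$ directly on $Q$, the inclusion holds because $\lambda$
is valid. If a subpath from $u'$ to $v'$ lies between them, then
$\lambda(z_i)\subseteq a'(u')\subseteq b'(v')\subseteq\lambda(z_{i+1})$ by
(\ref{eq:update}). The first and last inclusions follow in the same way, according
to whether $u=z_1$ and whether $v=z_p$. So $Q$ is not bad.
\end{proof}

Call an instance $(U,a,b)$ \emph{faithful} if
$a(v)\subseteq\lambda^*(v)\subseteq b(v)$ for all $v\in U\setminus X^*$. In a
faithful instance, $\lambda^*$ is a valid labeling of $U\setminus X^*$.

\begin{lemma}\label{lem:cost}
On a faithful instance, $\Solve(U,a,b)$ returns a set of weight at most
$(1+32\eta)^{d(U)}\,w(X^*\cap U)$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. Let $X=X^*\cap U$. If $X=\emptyset$, there is no bad
path and the algorithm returns $\emptyset$. Otherwise take the split $\sigma$ that
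Theorem~\ref{thm:splits} provides for $X$, and let $Y=X\cap M$. Then
$\hits_\sigma(Y)\le8R$. The segments avoid $X^*$, so by Lemma~\ref{lem:patterns}
the restriction of $\lambda^*$ to $M\setminus Y$ is a guess for $(\sigma,Y)$.

Consider the iteration with this choice. Since $\lambda^*$ grows along the edges
of $G-X^*$, definition (\ref{eq:update}) gives
$a'(v)\subseteq\lambda^*(v)\subseteq b'(v)$ for all $v\in U\setminus(M\cup X^*)$. So
both recursive calls are on faithful instances. By (S2), $d(V_i)\le d(U)-1$. Let
$\gamma=(1+32\eta)^{d(U)-1}\ge1$. The candidate has weight at most
\begin{align*}
w(Y)+w(Z)+\gamma\,w(X\cap V_1)+\gamma\,w(X\cap V_2)
&\le\gamma\big(w(X)+w(Z)+w(X\cap V_1\cap V_2)\big)\\
&\le\gamma\,(1+32\eta)\,w(X).\qedhere
\end{align*}
\end{proof}

The root instance is faithful, and $(1+32\eta)^{d(V)}\le e^{\eps/2}\le1+\eps$.

\begin{corollary}
On the root instance, Algorithm~\ref{alg:solve} returns a multicut of weight at
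most $(1+\eps)\,w(X^*)$.
\end{corollary}

\paragraph{Running time:}
Fix a split. Since $|Y|\le\hits_\sigma(Y)\le8R$, there are at most $(n+1)^{8R}$
choices of $Y$. Each leaves at most $|\cP|+\hits_\sigma(Y)\le9R$ segments. To
enumerate the guesses, we pick a member of $\Lambda(P)$ for each segment $P$ and
check that the picks agree on shared nodes and form a valid labeling. There are
at most $(n^2+1)^{9qR}$ ways to pick. So a call takes time $n^{O(qR)}$ and makes
$n^{O(qR)}$ recursive calls. By (S2) the recursion has depth $O(\log n)$. The total
time is $n^{O(qR\log n)}=n^{O(qh^2\log^3n/\eps)}$. This proves
Theorem~\ref{thm:multicut}, given Theorem~\ref{thm:splits}.

\subsection{Computing splits}
\label{sec:splits}
Fix a non-empty $U\subseteq V$ and let $m=|U|$. We first find one split that is
good for a given fractional solution. For \emph{lengths} $x\in[0,1]^U$ and
$S\subseteq U$, write
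\[
x(S)=\sum_{v\in S}x_v,\qquad \vol(S)=\sum_{v\in S}w(v)\,x_v .
\]

\begin{lemma}\label{lem:fractional}
Given $x\in[0,1]^U$, we can compute in polynomial time a split of $U$ with
\[
\sum_{P\in\cP}x(P)\le3R,\qquad w(Z)\le4\eta\vol(U),\qquad
\vol(V_1\cap V_2)\le2\eta\vol(U).
\]
\end{lemma}

We need two facts about layers. Let $H\subseteq U$. Two nodes of $H$ are
\emph{close} if $G[H]$ has a path from one to the other, in either direction,
whose interior nodes have total length less than $1$. Such a path has length at
most $3$ including its ends. Adjacent nodes are close. Given $r\in H$, let $L_j$ be
the set of nodes at distance $j$ from $r$ in the undirected graph of close pairs.
Let $L_{<j}=L_0\cup\dots\cup L_{j-1}$ and $L_{>j}=H\setminus(L_{<j}\cup L_j)$. Thus
$L_{>j}$ includes the nodes at infinite distance. For $j\ge1$, no node of $L_{<j}$
is close to a node of $L_{>j}$.

\begin{prop}\label{prop:cut}
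For each $j\ge1$ we can find $Z_j\subseteq L_j$ with $w(Z_j)\le2\vol(L_j)$ such
that no path in $G[H]-Z_j$ meets both $L_{<j}$ and $L_{>j}$.
\end{prop}
\begin{proof}
A path that meets both sets has a subpath from one to the other with its interior
in $L_j$. Consider the subpaths that go from $L_{<j}$ to $L_{>j}$. For $v\in L_j$,
let $\delta(v)$ be the least interior length of a path from $L_{<j}$ to $v$ whose
interior lies in $L_j$, or $\infty$ if there is none. Pick $\theta\in[0,1)$
uniformly at random, and cut $v$ if $\delta(v)\le\theta<\delta(v)+x_v$. The
expected weight of the cut nodes is at most $\vol(L_j)$.

Let $v_1,\dots,v_p$ be the interior of one of the subpaths. It is non-empty, since
adjacent nodes are close. We have $\delta(v_1)=0$ and
$\delta(v_{i+1})\le\delta(v_i)+x_{v_i}$. Also $\delta(v_p)+x_{v_p}\ge1$, as
otherwise a node of $L_{<j}$ would be close to a node of $L_{>j}$. So the first
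$v_i$ with $\delta(v_i)+x_{v_i}>\theta$ is cut. Only $O(m)$ values of $\theta$ need
to be tried, and we keep the lightest outcome. Do the same in the reversed graph,
and let $Z_j$ be the union of the two cuts.
\end{proof}

We balance cardinality and volume together, using the measure
\[
\nu(S)=\frac{|S|}{m}+\frac{\vol(S)}{\vol(U)} .
\]
The second term is omitted if $\vol(U)=0$. Note that $\nu(U)\le2$.

\begin{prop}\label{prop:thin}
If $L_{>\rho}\ne\emptyset$, then some $j\in\{1,\dots,\rho\}$ satisfies
$\nu(L_j)\le\eta\min\{\nu(L_{<j}),\nu(L_{>j})\}$.
\end{prop}
\begin{proof}
If $j$ fails, then $\nu(L_{<j+1})>(1+\eta)\nu(L_{<j})$ or
$\nu(L_{>j-1})>(1+\eta)\nu(L_{>j})$. Both sequences are monotone in $j$. For
$1\le j\le\rho$ all the terms involved lie in $[1/m,2]$. So each alternative holds
for at most $\log_{1+\eta}(2m)\le2\ln(2n)/\eta$ values of $j$, and fewer than
$\rho$ values fail.
\end{proof}

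Algorithm~\ref{alg:split} maintains an active side $H$, a retired side $A$, a
deleted set $Z$, and a family $\cB$ of branch sets of a clique minor. Each branch
set is stored as a list of paths. Here $M$ denotes the union of the current branch
sets. Neighbors and connectivity refer to the underlying undirected graph.

\begin{algorithm}[htb]
\caption{A split for given lengths $x$}
\label{alg:split}
\begin{algorithmic}[1]
\STATE $H\gets U$, \ $A\gets\emptyset$, \ $Z\gets\emptyset$, \ $\cB\gets\emptyset$
\WHILE{$|H|>2m/3$}
\STATE Pick any $r\in H$ and compute the layers of $H$ from $r$
\IF{some $B\in\cB$ has no neighbor in $H$}
\STATE \emph{(Release)} Remove $B$ from $\cB$ and set $A\gets A\cup B$
\ELSIF{$L_{>\rho}=\emptyset$}
\STATE \emph{(Grow)} For each $B\in\cB$, join $r$ to a neighbor of $B$ in $H$ by at
most $\rho$ close pairs, and take a path witnessing each pair. Let $B'$ consist of
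these paths and the one-node path $r$
\STATE Add $B'$ to $\cB$, and set $H\gets H\setminus B'$ and $A\gets A\setminus B'$
\ELSE
\STATE \emph{(Peel)} Take $j$ from Proposition~\ref{prop:thin} and $Z_j$ from
Proposition~\ref{prop:cut}. Let $S$ be whichever of $L_{<j}$ and $L_{>j}$ has fewer
nodes
\STATE $Z\gets Z\cup Z_j$, \ $A\gets(A\cup S\cup L_j)\setminus Z_j$, \
$H\gets H\setminus(S\cup Z_j)$
\ENDIF
\ENDWHILE
\STATE Return $(\cP,Z,A,H)$, where $\cP$ lists the paths of the sets now in $\cB$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:fractional}]
The set $H$ never gains a node. Each Grow or Peel step shrinks it, and there are no
more Release steps than Grow steps. So there are at most $2m$ iterations. The sets
$M$, $Z$ and $A\cup H$ remain pairwise disjoint.

\emph{The paths.} A new branch set $B'$ is connected. It lies in $H$, so it is
disjoint from the current branch sets, and it is adjacent to each of them. Hence
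$\cB$ is always a model of a clique minor, and $|\cB|\le h-1$. Each branch set
consists of at most $h\rho$ paths, each of length at most $3$. Therefore
$|\cP|\le R$ and $\sum_{P\in\cP}x(P)\le3R$.

\emph{Property (S1).} We show that at all times every path in $G[U]-(M\cup Z)$ lies
in $A$ or in $H$. This is true at the start. A Grow step preserves it, because the
nodes that leave $A$ or $H$ join $M$.

After a Peel step, a surviving path avoids $Z_j$. If it lay in $A$, it still does.
If it lay in $H$, then by Proposition~\ref{prop:cut} it lies in $S\cup L_j$ or
avoids $S$. So it lies in the new $A$ or in the new $H$.

After a Release step, the only new paths are those that meet $B$. Let $Q$ be one
of them. Each maximal subpath of $Q$ that avoids $B$ lay in $A$ or in $H$ before
the step. One of its ends is a neighbor of $B$ and so is not in $H$. The subpath
therefore lay in $A$, and $Q$ lies in $A\cup B$.

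\emph{Deleted and shared nodes.} Call the layer $L_j$ used in a Peel step a
\emph{buffer}. It satisfies $\nu(L_j)\le\eta\,\nu(S)$. The sets $S$ of different
Peel steps are disjoint, since each is removed from $H$. Summing over the Peel
steps, the buffers have total measure at most $2\eta$. So their sizes sum to at
most $2\eta m$, and their volumes sum to at most $2\eta\vol(U)$.
Proposition~\ref{prop:cut} now gives $w(Z)\le4\eta\vol(U)$. A node can enter $A$
and stay in $H$ only as part of a buffer. So $A\cap H$ is always contained in the
union of the buffers, and $\vol(A\cap H)\le2\eta\vol(U)$.

\emph{Property (S2).} At the end $|H|\le2m/3$. Let $H'$ be the active side at the
start of the last iteration, so $|H'|>2m/3$. A node of the final $A$ is outside
$H'$, or in a buffer, or in the set $S$ of the last iteration if that was a Peel
step. In that case $|S|\le|H'|/2$. Since $\eta\le1/24$,
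\[
|A|\le(m-|H'|)+2\eta m+\frac{|H'|}2\le\frac{2m}3+\frac m{12}=\frac{3m}4.\qedhere
\]
\end{proof}

If $x$ is the indicator vector of $X$, then Lemma~\ref{lem:fractional} gives
exactly the kind of split we want. We do not know $X$, but both $\hits_\sigma(X)$
and $w(X\cap V_1\cap V_2)$ are linear in its indicator vector. So whenever a split
is good for the current lengths and bad for $X$, it gives a direction in which the
lengths move closer to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:splits}]
We run the procedure below for each \emph{budget} $W=i\cdot w(v)$, where $v\in U$
and $1\le i\le m$. The list $\cS(U)$ consists of all the splits recorded.

Let $U_W=\{v\in U:w(v)\le W\}$. We keep $x_v=0$ for $v\notin U_W$, and regard $x$
as a vector in $[0,1]^{U_W}$. Start from $x=0$, let $\alpha=\eta^2/m$, and perform
$T=\lfloor m/\alpha\rfloor+1$ rounds. Each round defines a vector $g$ indexed by
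$U_W$ as follows.
\begin{enumerate}
\item If $\vol(U)>2W$, let $g_v=-w(v)/W$.
\item Otherwise apply Lemma~\ref{lem:fractional} to $x$, record the resulting split
$\sigma$, and let
\[
g_v=\frac{|\{P\in\cP:v\in P\}|}{R}+\frac{w(v)}{\eta W}\cdot\mathbf 1[v\in V_1\cap V_2].
\]
\end{enumerate}
The round ends by replacing $x$ with $x+\alpha g$ and truncating each coordinate to
$[0,1]$. For a fixed $W$ all coordinates have a common denominator of polynomial
bit length, so the procedure runs in polynomial time.

Fix a non-empty $X\subseteq U$. Taking $v$ to be a heaviest node of $X$ and
$i=\lceil w(X)/w(v)\rceil$ gives a budget with $w(X)\le W\le2w(X)$. Consider the
run with this budget. We have $X\subseteq U_W$; let $y$ be its indicator vector. We
claim that some round of the second kind has $\langle g,y\rangle<8$.

Suppose not. In a round of the first kind,
$\langle g,y-x\rangle=(\vol(U)-w(X))/W\ge1$. In a round of the second kind,
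$\vol(U)\le2W$, so Lemma~\ref{lem:fractional} gives $\langle g,x\rangle\le3+4=7$.
Again $\langle g,y-x\rangle\ge1$. In every round $|g_v|\le1/\eta$, because
$w(v)\le W$, $|\cP|\le R$, and $M$ is disjoint from $V_1\cap V_2$. Hence
\[
\|x+\alpha g-y\|^2\le\|x-y\|^2-2\alpha+\alpha^2m/\eta^2=\|x-y\|^2-\alpha .
\]
Truncation does not increase the distance to $y$. So $\|x-y\|^2$ starts at no more
than $m$ and drops by at least $\alpha$ in each of $T>m/\alpha$ rounds. This is
impossible, and the claim follows.

The split recorded in that round satisfies
\[
\frac{\hits_\sigma(X)}R+\frac{w(X\cap V_1\cap V_2)}{\eta W}=\langle g,y\rangle<8,
\qquad w(Z)\le4\eta\vol(U)\le8\eta W.
\]
Thus $\hits_\sigma(X)\le8R$, and
$w(Z)+w(X\cap V_1\cap V_2)\le16\eta W\le32\eta\,w(X)$.
\end{proof}

\subsection{\DirMC with $k=2$ and other demand sets}
\label{sec:demands}
With two terminals, \DirMC has a factor $2$ hardness in general digraphs under the
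Unique Games Conjecture \cite{CM17,Lee17}, and an LP gap of $2$ in planar digraphs
\cite{CM16}. Theorem~\ref{thm:dirmc} shows that this gap does not translate into
hardness on any proper minor-closed class, unless NP has quasi-polynomial time
algorithms.

The same contrast holds for $k$ arbitrary pairs. In the definition of depth the
nodes $u_1,\dots,u_q$ are distinct, since $u_i=u_j$ with $i<j$ would put
$(u_i,t_j)$ in $D$. This gives the following.

\begin{corollary}
\DirMulticut in $K_h$-minor-free digraphs with at most $k$ distinct sources has a
$(1+\eps)$-approximation running in time $n^{O(kh^2\log^3n/\eps)}$.
\end{corollary}

The depth is also at most $2$ when the terminals are divided into any number of
groups and all pairs from different groups must be separated. The argument for
\DirMC applies, with ``equal'' replaced by ``in the same group''.

Some restriction on the demands is necessary. The following observation is
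essentially from \cite{GVY97}; the appendix gives the short proof.

\begin{prop}\label{prop:hard}
\textsc{Vertex Cover} reduces, preserving the objective value, to node-weighted
multicut in trees with pairwise disjoint demand pairs. This holds both for
undirected and for bidirected trees.
\end{prop}

Suppose that $D$ has very large depth. Apply Ramsey's theorem to the indices
$i<j$, colored by whether $(u_j,t_i)\in D$. We obtain a long subsequence of one of
two kinds. Either $(u_i,t_j)\in D$ exactly when $i=j$, or $(u_i,t_j)\in D$ exactly
when $i\ge j$. The first pattern is the hard one of Proposition~\ref{prop:hard}.
The second is the \emph{linear cut} pattern, in which the terminals are ordered
and only paths that go down in the order are forbidden. So linear cut is the one
obstruction that our results leave unclassified.

\begin{question}
Does linear cut with an unbounded number of terminals have a quasi-polynomial time
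approximation scheme in minor-free digraphs?
\end{question}

\begin{question}
Does \DirMC have a polynomial-time approximation scheme in planar digraphs?
\end{question}

\section{Approximation scheme for \NodeMC}
\label{sec:node}
Theorem~\ref{thm:dirmc} already covers \NodeMC, since replacing each edge by two
opposite edges does not change the underlying graph. In undirected graphs we can
allow more general demands, because labels are then constant along paths. Regard
the demand pairs as the edges of an undirected \emph{demand graph} $F$ on $V$. For
\NodeMC, $F$ is a clique together with isolated nodes, so it has no induced
matching with two edges.

\begin{theorem}\label{thm:undirected}
Node-weighted multicut in undirected $K_h$-minor-free graphs, with a demand graph
that has no induced matching of $t+1$ edges ($t\ge1$), has a deterministic
$(1+\eps)$-approximation running in time $n^{O(th^2\log^3n/\eps)}$.
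\end{theorem}
\begin{proof}
Such a graph $F$ has $n^{O(t)}$ maximal independent sets \cite{BY89}, and they can
be listed with polynomial delay \cite{TIAS77}. We use these sets as labels, as
Chekuri and Madan \cite{CM17} did for their $2$-approximation in general graphs.

Bidirect $G$, and let $D$ contain both orientations of each edge of $F$. Each
component $K$ of $G-X^*$ is independent in $F$. Extend it to a maximal independent
set $I_K$, and redefine $\lambda^*(v)=V\setminus I_K$ for $v\in K$. Then
$N(v)\subseteq\lambda^*(v)\subseteq V\setminus\{v\}$, and $\lambda^*$ is constant on
every path of $G-X^*$. So $\lambda^*$ is a valid labeling of $V\setminus X^*$ in the
root instance.

Let $\Lambda(P)$ consist of the constant labelings $V\setminus I$, one for each
maximal independent set $I$. This family has size $n^{O(t)}$. It contains the
restriction of $\lambda^*$ to $P$ whenever $P$ avoids $X^*$. These are the only
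properties of $\lambda^*$ and $\Lambda$ used in Lemmas~\ref{lem:feasible}
and~\ref{lem:cost} and in the running time analysis.
\end{proof}

A class of graphs that is closed under induced subgraphs either contains every
matching or has a bound on the size of its induced matchings.
Theorem~\ref{thm:undirected}, Proposition~\ref{prop:hard} and the APX-hardness of
\textsc{Vertex Cover} therefore give a complete classification.

\begin{corollary}
Let $\mathcal F$ be a class of graphs closed under induced subgraphs, and fix
$h\ge4$. Consider node-weighted multicut in undirected $K_h$-minor-free graphs in
which the demand graph on the terminals belongs to $\mathcal F$. If $\mathcal F$
contains every matching, the problem is APX-hard. Otherwise it has a
quasi-polynomial time approximation scheme.
\end{corollary}

\appendix
\section{Proof of Proposition~\ref{prop:hard}}
Let $J$ be an instance of \textsc{Vertex Cover}. Build a tree with a root of weight
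$\infty$ and one child $c_v$ of weight $1$ for each node $v$ of $J$. For each edge
$e=uv$ of $J$, attach a leaf $\ell_{e,u}$ to $c_u$ and a leaf $\ell_{e,v}$ to $c_v$,
both of weight $\infty$, and make $(\ell_{e,u},\ell_{e,v})$ a demand pair. The
demand pairs are pairwise disjoint. In the directed version, replace each tree
edge by two opposite edges.

In both versions there is a unique path from $\ell_{e,u}$ to $\ell_{e,v}$, and its
only nodes of finite weight are $c_u$ and $c_v$. So the multicuts of finite weight
are exactly the sets $\{c_v:v\in C\}$ in which $C$ is a vertex cover of $J$, and
such a set has weight $|C|$. \hfill$\Box$

\end{document}
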